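\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Cy}{\mathcal C}
\newcommand{\p}{\partial}
\newcommand{\va}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title[Sharp threshold for the flux limited Keller-Segel system]
{The flux limited Keller-Segel system;\\ sharp mass threshold and decay rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The flux limited Keller-Segel (FLKS) system describes chemotactic cells whose velocity saturates in steep gradients. In the absence of chemical decay, Perthame, Vauchelet and Wang proved that solutions of small mass spread as fast as solutions of the heat equation. They asked whether the threshold for this behaviour in the plane is $M^*=8\pi/\phi(0)$, where $\phi$ is the response function.

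We prove that it is, with no symmetry or moment assumption: a solution of the planar parabolic-elliptic system decays at the heat rate if and only if $M<M^*$. At the critical mass we find a slower algebraic decay, with a sharp exponent determined by the behaviour of $\phi$ at the origin. In dimension three and higher we show that the heat rate holds for every mass. The planar results rest on an inequality which comes from B\"ar's eigenvalue bound for the Dirac operator and which takes the place of the free energy.
\end{abstract}

\maketitle

\section{Introduction}

Cells which move up the gradient of a chemical that they secrete tend to gather, while their random motion tends to scatter them. In the model of Keller and Segel \cite{KS} the drift is proportional to this gradient, and solutions may blow up. Bacteria, however, swim with a bounded speed. This has led to models with a saturated drift \cite{Chertock,SCB}, which can be derived from kinetic equations for the run and tumble process \cite{PVW}.

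We consider the flux limited Keller-Segel (FLKS) system for a cell density $\rho$ and a chemical concentration $S$,
\begin{equation}\label{ksf}
\begin{cases}
\p_t\rho=\Delta\rho-\dv\big(\rho\,\phi(|\nabla S|)\nabla S\big),\qquad x\in\R^d,\ t>0,\\[2pt]
\tau\p_tS-\Delta S+\alpha S=\rho,\\[2pt]
\rho(0)=\rho^0,\qquad S(0)=S^0\ \text{ if }\tau=1,
\end{cases}
\end{equation}
with $\tau\in\{0,1\}$ and $\alpha\ge0$. As in \cite{PVW}, the response function satisfies
\begin{equation}\label{asF}
\phi\in C^1([0,\infty)),\qquad \phi(0)>0,\qquad 0\le\phi(r)\le\phi(0),\qquad r\phi(r)\le A_\infty .
\end{equation}
We take $0\le\rho^0\in L^1\cap L^\infty(\R^d)$, and $S^0\in H^1\cap W^{1,\infty}(\R^d)$ if $\tau=1$. There is then a unique global solution (see the Appendix), and the mass $M=\int\rho\,dx>0$ is conserved. We write $\|\cdot\|_p$ for the norm of $L^p(\R^d)$.

Our question is whether $\rho$ spreads like a solution of the heat equation, that is, whether
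\begin{equation}\label{heat}
\|\rho(t)\|_p\le C\,t^{-\frac d2(1-\frac1p)},\qquad t>0 .
\end{equation}
Perthame, Vauchelet and Wang \cite[Theorem 5.1]{PVW} obtain \eqref{heat} for $d=2,3$, either when $\alpha>0$, or when $\alpha=\tau=0$ and $M$ is small enough. For $d=2$ and $\alpha=0$ they also construct radial steady states of any mass larger than
\[
M^*=\frac{8\pi}{\phi(0)} .
\]
They leave open whether $M^*$ is the critical mass for decay, as well as the case $\tau=1$, $\alpha=0$. To our knowledge their smallness assumption has not been removed since.

For the classical system, $\phi\equiv1$, the range $M<8\pi$ is reached through the free energy \cite{BDP} or through symmetrization \cite{DNR}. Neither method carries over to \eqref{ksf}. The drift is no longer a gradient, and its divergence involves the whole Hessian of $S$ rather than $\Delta S$ alone.

Our results are the following.
\begin{itemize}
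\item {\it The threshold in the plane.} (Theorem \ref{th:main})\\
Let $d=2$, $\alpha=\tau=0$ and $p\in(1,\infty]$. A solution satisfies \eqref{heat} if and only if $M<M^*$. In that case it approaches the self-similar solution of the classical system (Corollary \ref{cor:profile}).
\item {\it The critical mass.} (Theorem \ref{th:crit})\\
Let $d=2$, $\alpha=\tau=0$ and $M=M^*$, and let $\phi(0)-\phi(r)$ be comparable to $\min(r,1)^n$. Then every solution tends to zero, and for data with a finite second moment
\[
\|\rho(t)\|_\infty=t^{-\frac{2}{n+2}+o(1)}\qquad\text{as }t\to\infty .
\]
\item {\it Higher dimensions.} (Theorem \ref{th:high})\\
For $d\ge3$, the estimate \eqref{heat} holds for all $M>0$, $\alpha\ge0$ and $\tau\in\{0,1\}$.
\end{itemize}
Whenever solutions decay, there is no steady state or traveling pulse of the given mass in this class of solutions. The nonexistence result of \cite[Theorem 3.1]{PVW} was restricted to radial steady states.

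In the plane we follow a truncated form of $\int\sqrt\rho\,dx$. Blanchet, Carlen and Carrillo \cite{BCC} discovered that this functional, combined with a sharp inequality of Del Pino and Dolbeault \cite{DD}, yields a second Lyapunov functional for the classical system. The same inequality is applied to a Keller-Segel-Navier-Stokes system in \cite{DWZ}. In \cite{BCC} the drift term is integrated by parts, which is of no help here. We estimate it in absolute value instead, by means of the sharp inequality
\begin{equation}\label{key}
\int_{\R^2}\sqrt\rho\,|\nabla S|^2dx\le\frac M{4\pi}\int_{\R^2}\rho^{3/2}dx,\qquad-\Delta S=\rho .
\end{equation}
We deduce \eqref{key} from B\"ar's bound for the Dirac operator on the two-sphere \cite{Bar}. Related sharp inequalities for the Dirac operator and the Cauchy transform can be found in \cite{Seo}.

On bounded domains the mass cannot escape and the questions are different. We refer to \cite{Chertock,WX} for spiky steady states, and to \cite{Winkler} for the amount of flux limitation needed to prevent blow-up.

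Section \ref{sec:ineq} contains the functional inequalities. The planar problem is treated in Section \ref{sec:2D} and higher dimensions in Section \ref{sec:high}. Section \ref{sec:concl} lists what remains open, and the Appendix gathers standard facts on the equation. Replacing $(\rho,S,\phi)$ by $(\chi\rho,\chi S,\chi^{-1}\phi(\cdot/\chi))$ with $\chi=\phi(0)$, we assume in all proofs that
\[
\phi(0)=1,\qquad M^*=8\pi .
\]
The drift is denoted by $U=\phi(|\nabla S|)\nabla S$.

\section{Sharp inequalities for the chemical gradient}\label{sec:ineq}

Let $0\le\rho\in L^1\cap L^\infty(\R^2)$ have mass $M$, and let $\nabla S=-\frac{x}{2\pi|x|^2}*\rho$. For $k>0$ we set
\begin{equation}\label{nota}
g=\sqrt\rho,\qquad X=\int_{\{g>k\}}\frac{|\nabla g|^2}{g},\qquad Y=\int g^3,\qquad P=\int(\rho-k^2)_+ .
\end{equation}

\begin{proposition}\label{prop:ineq}
Inequality \eqref{key} holds. If moreover $\rho$ is $C^1$ and tends to zero at infinity, then
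\begin{equation}\label{diff}
P\,X\ge4\pi\,(Y-5Mk).
\end{equation}
\end{proposition}

Equality holds in \eqref{key} for $\rho=8(1+|x|^2)^{-2}$. Both inequalities follow from one estimate for the Cauchy transform. We identify $\R^2$ with $\mathbb C$, write $\p=\frac12(\p_1-i\p_2)$ and $\bar\p=\frac12(\p_1+i\p_2)$, and set $\Cy f=\frac1{\pi z}*f$. Then $\bar\p\Cy f=f$ and $|\Cy\rho|=2|\nabla S|$.

\subsection{A weighted bound for the Cauchy transform}

The next lemma is the flat form of B\"ar's inequality $\lambda^2\,\mathrm{area}\ge4\pi$ for the Dirac eigenvalues of a metric on the two-sphere \cite{Bar}. We give a direct proof.

\begin{lemma}\label{lem:bar}
For $0\le h\in L^2(\R^2)$ and $w\in L^2(\R^2;\mathbb C)$,
\[
\pi\int h\,\big|\Cy(\sqrt h\,w)\big|^2\le\int h^2\int|w|^2 .
\]
\end{lemma}

\begin{proof}
Let $\eta=\sqrt h$ and $Tw=\eta\,\Cy(\eta w)$. Since $\Cy$ maps $L^{4/3}$ into $L^4$, the operator $T$ on $L^2$ depends continuously on $\eta\in L^4$. We may thus assume that $0\le\eta\in C_c^\infty$. Then $T$ is compact. If $s=\|T\|>0$, there are nonzero $w_1,w_2$ with $Tw_2=sw_1$ and $T^*w_1=sw_2$. Put
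\[
\xi_1=s^{-1}\Cy(\eta w_2),\qquad\xi_2=s^{-1}\overline{\Cy^*(\eta w_1)},\qquad q=h/s .
\]
We have $w_1=\eta\xi_1$, $w_2=\eta\bar\xi_2$ and $\p\Cy^*f=-f$. Hence $\xi=(\xi_1,\xi_2)\not\equiv0$ solves
\[
\bar\p\xi=q\,\xi^\sharp,\qquad\xi^\sharp:=(\bar\xi_2,-\bar\xi_1).
\]
By elliptic regularity $\xi$ is smooth, and $|\xi|=O(1/|z|)$ at infinity.

For the Hermitian product of $\mathbb C^2$ we have $\langle\xi^\sharp,\xi\rangle=0$, and the equation gives $\p\xi^\sharp=-q\xi$. Therefore
\[
\p|\xi|^2=\langle\p\xi,\xi\rangle,\qquad
\bar\p\p|\xi|^2=\langle\p(q\xi^\sharp),\xi\rangle+|\p\xi|^2=-q^2|\xi|^2+|\p\xi|^2 .
\]
Wherever $\xi\ne0$, the Cauchy-Schwarz inequality yields
\[
\tfrac14\Delta\log|\xi|^2=-q^2+\frac{|\p\xi|^2|\xi|^2-|\langle\p\xi,\xi\rangle|^2}{|\xi|^4}\ge-q^2 .
\]
Suppose that $\int q^2<\pi$. For small $\va>0$, the function
\[
\log|\xi|^2+\tfrac2\pi\log|\cdot|*q^2+\va\log(1+|z|^2)
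\]
tends to $-\infty$ at infinity. It then has a maximum at a point where $\xi\neq0$. This is impossible, because its Laplacian is positive there. Thus $\int q^2\ge\pi$, that is, $\pi s^2\le\int h^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ineq}]
The choice $h=g$, $w=g^{3/2}$ gives \eqref{key}. For \eqref{diff} we take
\[
h=\sqrt{(g^2-k^2)_+},\qquad u=\int_k^{\max(g,k)}\Big(1-\frac{k^2}{l^2}\Big)^{1/4}dl .
\]
The function $u$ is $C^1$ with compact support, so $u=\Cy\bar\p u$. On $\{g>k\}$ we have $|\nabla u|^2/h=|\nabla g|^2/g$, and elsewhere $\nabla u=0$. Lemma \ref{lem:bar} with $w=\bar\p u/\sqrt h$ on $\{g>k\}$, and $w=0$ elsewhere, gives $4\pi\int hu^2\le PX$.

On $\{g>k\}$ we have $h\ge g-k$ and $u\ge\int_k^g(1-k^2/l^2)\,dl=(g-k)^2/g$. Hence
\[
hu^2\ge g^3(1-k/g)^5\ge g^3-5kg^2 .
\]
The bound $hu^2\ge g^3-5kg^2$ is trivial on $\{g\le k\}$, and \eqref{diff} follows by integration.
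\end{proof}

\subsection{A gain for thin tails}

At the critical mass we also need the following case of the theorem of Del Pino and Dolbeault \cite{DD}; see also \cite[Section 1.2]{BCC}. If $f\in L^4(\R^2)$ and $\nabla f\in L^2(\R^2)$, then
\begin{equation}\label{gns}
\pi\int f^6\le\int f^4\int|\nabla f|^2,
\end{equation}
with equality only for the multiples of $(\lambda+|x-x_0|^2)^{-1/2}$, $\lambda>0$.

\begin{lemma}\label{lem:gap}
For every $A>0$ there is $\delta_A>0$ such that, if $0\le f\in H^1(\R^2)$, $\int f^4\le8\pi$ and $\int f^2\int f^6\le A$, then
\[
8\int|\nabla f|^2\ge(1+\delta_A)\int f^6 .
\]
\end{lemma}

\begin{proof}
Otherwise there are admissible $f_j$ with $8\int|\nabla f_j|^2<(1+\frac1j)\int f_j^6$. These conditions are preserved by the dilations $\lambda^{1/2}f_j(\lambda x)$ and by symmetric decreasing rearrangement. We may therefore assume that $f_j$ is radial and $\int f_j^6=1$. The sequence is then bounded in $H^1$, and by radial symmetry a subsequence converges in $L^6$. Its limit $f\in H^1$ satisfies $\int f^6=1$, $\int f^4\le8\pi$ and $8\int|\nabla f|^2\le1$. So $f$ is a nonzero optimizer of \eqref{gns}. But no such optimizer belongs to $L^2$.
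\end{proof}

\section{Long time asymptotics in dimension two}\label{sec:2D}

In this section $d=2$ and $\alpha=\tau=0$.

\begin{theorem}[Sharp threshold]\label{th:main}
Assume \eqref{asF} and let $\rho$ be a solution of \eqref{ksf}.
\begin{enumerate}
\item If $M<M^*$, then \eqref{heat} holds for all $p\in(1,\infty]$, with a constant which depends only on $M$ and $\phi(0)$.
\item If $M\ge M^*$, then \eqref{heat} fails for every $p\in(1,\infty]$.
\item If $M>M^*$, then
\[
\liminf_{T\to\infty}\frac1{\sqrt T}\int_0^T\|\rho(t)\|_\infty\,dt>0 .
\]
If in addition $\rho^0$ is radial, then $\limsup_{t\to\infty}\|\rho(t)\|_\infty>0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Critical mass]\label{th:crit}
Assume \eqref{asF}, $M=M^*$, and, for some $n\ge1$ and $c>0$,
\begin{equation}\label{order}
\phi(0)-\phi(r)\ge c\min(r,1)^n,\qquad r\ge0 .
\end{equation}
Then, for every $\va>0$,
\[
\|\rho(t)\|_\infty\le C_\va\,t^{-\frac2{n+2}+\va},\qquad t\ge1 .
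\]
If moreover $\phi(0)-\phi(r)\le Cr^n$ and $\int|x|^2\rho^0<\infty$, then
\[
\|\rho(t)\|_\infty\ge c_\va\,t^{-\frac2{n+2}-\va},\qquad t\ge1 .
\]
\end{theorem}

\begin{rem}
The example derived from a kinetic model in \cite[Section 2.5]{PVW} has $n=2$, which gives $t^{-1/2+o(1)}$. By contrast, solutions of the classical system with critical mass and finite second moment concentrate in infinite time \cite{BCM}. Some assumption like \eqref{order} is necessary. Indeed, if $\phi$ is constant near $0$, then $8\lambda\,\phi(0)^{-1}(\lambda+|x|^2)^{-2}$ is a steady state of mass $M^*$ for large $\lambda$.
\end{rem}

\subsection{The mass above a level}

We use the notation \eqref{nota} for $\rho(t)$, and we set
\[
E(t,k)=\int(g-k)_+^2,\qquad Z=\int_{\{g>k\}}g|\nabla S|^2,\qquad
W=\int_{\{g>k\}}g\big(|\nabla S|^2-|U|^2\big).
\]
We have $W\ge0$, and \eqref{key} gives
\begin{equation}\label{Z}
Z\le2Y\qquad\text{if }M\le8\pi .
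\end{equation}

\begin{lemma}\label{lem:E}
The function $E$ is $C^1$ on $(0,\infty)^2$, and
\begin{equation}\label{dE}
\p_kE=-2\int(g-k)_+,\qquad P=E-k\,\p_kE,\qquad
\p_tE\le-k\Big(X-\frac Z4+\frac W4\Big).
\end{equation}
\end{lemma}

\begin{proof}
The first two formulas are direct computations. The function $\Phi(\rho)=(\sqrt\rho-k)_+^2$ has a Lipschitz derivative, with $\Phi''(\rho)=\frac k2\rho^{-3/2}$ for $\rho>k^2$. The set $\{g>k\}$ is bounded, locally uniformly in $(t,k)$. Testing the equation with $\Phi'(\rho)$, we get
\[
\p_tE=-k\int_{\{g>k\}}\Big(2\frac{|\nabla g|^2}g-\nabla g\cdot U\Big).
\]
The right-hand side is continuous in $(t,k)$ by dominated convergence, since $\nabla g=0$ almost everywhere on $\{g=k\}$. We conclude with $\nabla g\cdot U\le|\nabla g|^2/g+g|U|^2/4$.
\end{proof}

The next lemma turns a bound on the mass above a level into a pointwise bound. It holds for any $M$.

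\begin{lemma}\label{lem:eps}
There are absolute constants $\va_0,C_0>0$ with the following property. Let $L>0$ and $T\in(0,\infty]$. If
\[
M\int\big(\rho(t)-L/t\big)_+\le\va_0\qquad\text{for }0<t<T,
\]
then $t\|\rho(t)\|_\infty\le C_0M(1+ML)$ for $0<t<T$.
\end{lemma}

\begin{proof}
We split $\rho$ into $\min(\rho,L/t)$ and $(\rho-L/t)_+$, and apply \eqref{field} to each part. This gives
\[
\|\nabla S(t)\|_\infty^2\le2ML/t+2\va_0\|\rho(t)\|_\infty/M .
\]
Fix $T'<T$ and let $H=\sup_{0<t\le T'}t\|\rho(t)\|_\infty$, which is finite. For $t\le T'$ we have $|U|^2\le4(ML+\va_0H/M)/t$ on $[t/2,t]$. Lemma \ref{lem:lin} then gives
\[
H\le C_2M(2+4ML)+4C_2\va_0H ,
\]
and we take $\va_0=1/(8C_2)$.
\end{proof}

\subsection{Subcritical mass}

We prove slightly more than Theorem \ref{th:main}(1), in view of the critical case.

\begin{proposition}\label{prop:sub}
Let $M\le8\pi$, $4\pi\le m<8\pi$ and $k_*\ge0$. Assume that $P(t,k)\le m$ for all $t>0$ and $k>k_*$. Then
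\[
\|\rho(t)\|_\infty\le C(m)\big(t^{-1}+k_*^2\big),\qquad t>0 .
\]
\end{proposition}

\begin{proof}
{\it Step 1 (A transport inequality).} Let $\delta=4\pi/m-1/2>0$. For $k>k_*$, inequality \eqref{diff} gives $X\ge\frac{4\pi}mY-5Mk$. By \eqref{Z} and \eqref{dE},
\[
\p_tE\le-\delta kY+5Mk^2 .
\]
Let $A>0$. We integrate $y^3\ge2Ak\,y^2-A^2k^2y$ with $y=(g-k)_+$, and find $Y\ge2AkE+\frac12A^2k^2\p_kE$. Consequently
\begin{equation}\label{transport}
\p_tE+\frac{\delta A^2}2k^3\,\p_kE\le-2\delta Ak^2\Big(E-\frac{5M}{2\delta A}\Big),\qquad k>k_* .
\end{equation}

{\it Step 2 (Characteristics).} Let $L\ge1$ and $0<t<T$, where $T=\big((1+\delta A^2)k_*^2\big)^{-1}\in(0,\infty]$. The curve
\[
\kappa(s)=\big(t/L+\delta A^2(t-s)\big)^{-1/2},\qquad0\le s\le t,
\]
stays above $k_*$ and satisfies
\[
\kappa'=\frac{\delta A^2}2\kappa^3,\qquad\int_0^t\kappa^2ds=\frac{\log(1+\delta A^2L)}{\delta A^2}.
\]
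We integrate \eqref{transport} along this curve and use $E\le M$. The result is
\[
E\big(t,\sqrt{L/t}\big)\le\frac{5M}{2\delta A}+M(1+\delta A^2L)^{-2/A}.
\]
We choose first $A$ and then $L$, depending only on $m$, so that the right-hand side is at most $\va_0/(16\pi)$.

{\it Step 3 (Pointwise bound).} Since $(\rho-2k^2)_+\le2(g-k)_+^2$, we have $M\int(\rho-2L/t)_+\le\va_0$ for $t<T$. Lemma \ref{lem:eps} gives $\|\rho(t)\|_\infty\le C(m)/t$ for $t<T$. For $t\ge T$ we apply this bound to the solution started at time $t-T/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(1)]
We always have $P\le M$. Proposition \ref{prop:sub} with $m=\max(M,4\pi)$ and $k_*=0$ gives the case $p=\infty$. The other cases follow by interpolation with the mass.
\end{proof}

\begin{rem}
Apart from the regularity of the solution, this proof uses only $|U|\le\phi(0)|\nabla S|$. It therefore gives the same a priori bound for Keller-Segel systems with a variable or matrix-valued sensitivity of norm at most $\phi(0)$.
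\end{rem}

To identify the profile we use a theorem of Bedrossian and Masmoudi \cite{BM}. Let $0<m<8\pi$. The classical system ($\phi\equiv1$) has exactly one nonnegative, weakly continuous mild solution $u$ with datum $m\delta_0$ and $\sup_tt^{1/4}\|u(t)\|_{4/3}<\infty$. This solution is self-similar, $u=t^{-1}G_m(x/\sqrt t)$.

\begin{corollary}\label{cor:profile}
If $M<M^*$, then
\[
\lim_{t\to\infty}\Big\|\rho(t)-\frac1{\phi(0)\,t}\,G_{\phi(0)M}\Big(\frac{\cdot}{\sqrt t}\Big)\Big\|_1=0 .
\]
\end{corollary}

\begin{proof}
The function $\rho_\lambda=\lambda^2\rho(\lambda^2t,\lambda x)$ solves \eqref{ksf} with $\phi(\cdot/\lambda)$ in place of $\phi$. By Theorem \ref{th:main}(1) and \eqref{field}, we have $\|\rho_\lambda(t)\|_\infty\le C/t$ and $\|\nabla S_\lambda(t)\|_\infty\le C/\sqrt t$ uniformly in $\lambda$. The family is thus locally equicontinuous for $t>0$. For any test function $\zeta$ with two bounded derivatives,
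\[
\Big|\int\zeta\,\big(\rho_\lambda(t)-\rho_\lambda(0)\big)\Big|\le C\big(t\|\Delta\zeta\|_\infty+\sqrt t\,\|\nabla\zeta\|_\infty\big).
\]
Since $\rho_\lambda(0)\rightharpoonup M\delta_0$, the family $\rho_\lambda(t)$ is tight as $\lambda\to\infty$.

Along a subsequence, $\rho_\lambda(t)\to u(t)$ in $L^1$ for every $t>0$, and $u(t)\rightharpoonup M\delta_0$ as $t\to0$. By \eqref{field}, the drifts converge uniformly in $x$ to $-\frac x{2\pi|x|^2}*u(t)$. Dominated convergence in Duhamel's formula shows that $u$ is a mild solution of the classical system in the class above. Hence $u(1)=G_M$, and $\rho_\lambda(1)\to G_M$ in $L^1$ along the whole family.
\end{proof}

\subsection{Failure of the heat rate}

We adapt the localized second moment argument which proves blow-up for the classical system \cite{Nagai,Wei}.

\begin{proof}[Proof of Theorem \ref{th:main}(2) and (3)]
Let $M\ge8\pi$ and $a=\frac M{2\pi}(M-8\pi)\ge0$. We set
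\[
\Theta(x)=\frac{|x|^2}{1+|x|^2},\qquad\Theta_R=\Theta(\cdot/R),\qquad V_R(t)=\int\Theta_R\,\rho(t).
\]
We have $|D^2\Theta-2I|\le C\Theta$, and $\Theta\le\Theta(x)+\Theta(y)$ on the segment $[x,y]$. By symmetrization,
\begin{align*}
\int\rho\,\nabla\Theta_R\cdot\nabla S
&=-\frac1{4\pi}\iint\frac{(\nabla\Theta_R(x)-\nabla\Theta_R(y))\cdot(x-y)}{|x-y|^2}\rho(x)\rho(y)\\
&\le\frac1{R^2}\Big(-\frac{M^2}{2\pi}+CMV_R\Big).
\end{align*}
Also $\int\rho\,\Delta\Theta_R\le R^{-2}(4M+CV_R)$. Hence, with $C_1=C_1(M)$,
\[
V_R'\le\frac{C_1V_R-a}{R^2}+e_R,\qquad
e_R=\int\rho\,\big(1-\phi(|\nabla S|)\big)\,|\nabla\Theta_R\cdot\nabla S| .
\]
Gronwall's lemma on $[0,R^2]$ gives
\begin{equation}\label{vir}
V_R(R^2)+a\le e^{C_1}\Big(V_R(0)+\int_0^{R^2}e_R\,dt\Big),
\end{equation}
and $V_R(0)\to0$ as $R\to\infty$.

Since $1-\phi(r)\le Cr$, the bound \eqref{field} gives $e_R\le CR^{-1}\|\rho\|_\infty$. For radial solutions we have in addition $|x||\nabla S|\le M/2\pi$. As $|\nabla\Theta_R|\le2|x|/R^2$, we then get $e_R\le CR^{-2}\|\rho\|_\infty^{1/2}$. When $a>0$, these two bounds and \eqref{vir} prove (3).

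For (2), suppose that \eqref{heat} holds for some $p\in(1,\infty)$. Then
\[
\int(\rho-L/t)_+\le(t/L)^{p-1}\|\rho\|_p^p\le CL^{1-p},
\]
and Lemma \ref{lem:eps} with $L$ large gives \eqref{heat} for $p=\infty$. We may therefore assume that $\|\rho(t)\|_\infty\le C/(1+t)$. In that case \eqref{vir} shows that $V_R(R^2)\to0$ as $R\to\infty$. On the other hand, for a small fixed $\theta>0$, the disc of radius $\theta R$ contains at most half of the mass at time $R^2$. So $V_R(R^2)\ge\frac M2\frac{\theta^2}{1+\theta^2}$, a contradiction.
\end{proof}

\subsection{Critical mass}

Now $M=8\pi$ and \eqref{order} holds. In order to use Proposition \ref{prop:sub}, we show that a fixed amount of mass eventually lies below any given level. We set
\[
\mu(t,k)=M-E,\qquad N=\frac\mu k,\qquad\nu=M-P=\mu-k\,\p_k\mu .
\]

\begin{lemma}\label{lem:gain}
Let $0<\sigma<1$. There are $\mu_0,c_1\in(0,1)$ such that $\p_t\mu\ge k^2$ at every point $(t,k)$ where $\mu\le\mu_0$ and one of the following conditions holds:
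\[
\text{\rm(a)}\quad\nu\ge\sigma\mu,\qquad\qquad\text{\rm(b)}\quad kN^{n+1}\le c_1 .
\]
\end{lemma}

\begin{proof}
By \eqref{dE} it suffices to show that $X-Z/4+W/4\ge k$. We take $\mu_0\le1/(20M)$, so that $P\ge E\ge1$. Since $g^2-(g-k)^2\ge kg$ for $g>k$, and by the Cauchy-Schwarz inequality,
\begin{equation}\label{NY}
\int_{\{g>k\}}g\le N,\qquad1\le E^2\le NY,\qquad k\le kNY\le\mu_0Y .
\end{equation}
In particular $5Mk\le Y/4$. We have $4\pi/P\ge\frac12(1+\nu/M)$, and so \eqref{diff} gives
\begin{equation}\label{X}
X\ge\frac Y2-\frac52Mk+\frac{\nu Y}{4M}.
\end{equation}

{\it Case (a).} Let $A=(10M+4)M/\sigma$. If $NY\ge A$, then $\nu Y\ge\sigma Ak$, and \eqref{X} with \eqref{Z} gives $X-Z/4\ge k$.

If $NY<A$, we consider $f=(\sqrt g-\sqrt k)_+$. It satisfies $\int f^2\le N$, $\int f^4\le8\pi$ and $4\int|\nabla f|^2=X$. By \eqref{NY},
\[
Y\ge\int f^6\ge Y-6\sqrt k\int g^{5/2}\ge Y-6\sqrt{kMY}\ge\big(1-6\sqrt{\mu_0M}\big)Y .
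\]
Lemma \ref{lem:gap} applies. If $\mu_0$ is small enough in terms of $\sigma$, it gives
\[
X\ge\tfrac12(1+\delta_A)\big(1-6\sqrt{\mu_0M}\big)Y\ge\big(\tfrac12+\mu_0\big)Y .
\]
Hence $X-Z/4\ge\mu_0Y\ge k$.

{\it Case (b).} If $Z\le Y$, then \eqref{X} gives $X-Z/4\ge Y/8\ge k$.

Suppose that $Z>Y$, so that $Z\ge1/N$. The field $\nabla S$ is bounded uniformly in time, by Lemma \ref{lem:lin} and \eqref{field}. Thus \eqref{order} implies $1-\phi(|\nabla S|)^2\ge c'|\nabla S|^n$ for some $c'\in(0,1)$. By H\"older's inequality and \eqref{NY},
\[
W\ge c'\int_{\{g>k\}}g|\nabla S|^{n+2}\ge c'Z^{\frac{n+2}2}N^{-\frac n2}\ge c'N^{-n-1}\ge\frac{c'}{c_1}\,k .
\]
We take $c_1=c'/(10M+4)$. Since $X-Z/4\ge-\frac52Mk$ by \eqref{X} and \eqref{Z}, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:crit}]
{\it Step 1 (A barrier).} Fix $0<\sigma<1/(n+1)$, and let
\[
\beta=\frac{(1-\sigma)(n+1)}{1-\sigma(n+1)}>1,\qquad
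\gamma=1-\sigma+(1+\sigma)\beta>2,\qquad
c_2=c_1^{\frac1{1-\sigma(n+1)}}<1 .
\]
For $0<k_0\le1$ we set $k_1=c_2k_0^\beta<k_0$ and
\[
F(t)=\min_{k_1\le k\le k_0}\ (k_0/k)^{1-\sigma}\mu(t,k).
\]
The function $F$ is nonnegative and locally Lipschitz. Let $t$ be a point of differentiability at which $F(t)\le\mu_0$, and let $k$ realize the minimum. Then $\mu(t,k)\le\mu_0$ and $F'(t)=(k_0/k)^{1-\sigma}\p_t\mu(t,k)$.

If $k>k_1$, then $\p_k(k^{\sigma-1}\mu)\le0$, which is condition (a). If $k=k_1$, then $N\le k_0^{\sigma-1}k_1^{-\sigma}$, and the choice of $k_1$ gives condition (b). In both cases Lemma \ref{lem:gain} yields
\[
F'(t)\ge k_0^{1-\sigma}k_1^{1+\sigma}\ge c_2^2\,k_0^\gamma .
\]
It follows that
\[
\mu(t,k_0)\ge F(t)\ge\mu_0\qquad\text{for all }t\ge t_0:=c_2^{-2}k_0^{-\gamma}.
\]

{\it Step 2 (Upper bound).} Let $\Lambda>1$, $k>\Lambda k_0$ and $t\ge t_0$. On $\{g>k\}$ we have $(1-1/\Lambda)g\le g-k_0$. Therefore
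\[
P(t,k)\le(1-1/\Lambda)^{-2}E(t,k_0)\le(1-1/\Lambda)^{-2}(8\pi-\mu_0)\le8\pi-\mu_0/2,
\]
provided that $\Lambda$ is large in terms of $\mu_0$. We apply Proposition \ref{prop:sub} to the solution started at time $t_0$ and obtain
\[
\|\rho(2t_0)\|_\infty\le C\big(t_0^{-1}+\Lambda^2k_0^2\big)\le Ct_0^{-2/\gamma},
\]
with constants independent of $k_0$. As $k_0$ varies, $t_0$ takes all large values. Since $\gamma\to n+2$ as $\sigma\to0$, the upper bound is proved.

{\it Step 3 (Lower bound).} The second moment $V=\int|x|^2\rho$ remains finite because $U$ is bounded. Since $2\int\rho\,x\cdot\nabla S=-M^2/2\pi=-4M$, we have, using \eqref{field},
\[
V'=-2\int\rho\,\big(1-\phi(|\nabla S|)\big)\,x\cdot\nabla S\le C\sqrt V\,\|\rho\|_\infty^{\frac{n+1}2}.
\]
The upper bound then gives $\sqrt{V(t)}\le C_\va t^{\frac1{n+2}+\frac\va2}$ for $t\ge1$. At least half of the mass lies in the disc $\{|x|^2\le2V/M\}$, and so $\|\rho\|_\infty\ge M^2/(4\pi V)$.
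\end{proof}

\section{Higher dimensional case ($d\ge3$)}\label{sec:high}

\begin{theorem}\label{th:high}
Let $d\ge3$, $\alpha\ge0$ and $\tau\in\{0,1\}$, and assume \eqref{asF}. Then every solution of \eqref{ksf} satisfies \eqref{heat} for all $p\in(1,\infty]$, with a constant which depends on the solution.
\end{theorem}

The proof uses Nash's argument \cite{Nash} with a weight of Cole-Hopf type which absorbs the drift. For $t_0>0$ we define
\[
K(t_0)=\int_0^\infty\min\Big\{A_\infty^2,\ (4\pi s)^{-d/2}\sup_{t\ge t_0}\|U(t)\|_2^2\Big\}\,ds .
\]
As $d\ge3$, this number is finite whenever the supremum is. It tends to zero as $t_0\to\infty$ if $\|U(t)\|_2\to0$.

\begin{lemma}\label{lem:nash}
Let $1<p<\infty$, and assume that $K=K(t_0)$ satisfies
\begin{equation}\label{cond}
p-1\le2p\,e^{-4p^2K}.
\end{equation}
Then $\|\rho(t)\|_p\le C(t-t_0)^{-\frac d2(1-\frac1p)}$ for $t>t_0$.
\end{lemma}

\begin{proof}
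For $t\ge t_0$ let $v(t)=\int_0^\infty e^{s\Delta}|U(t+s)|^2ds$. Then $0\le v\le K$, the gradient of $v$ is bounded, and $\p_tv+\Delta v=-|U|^2$. We set $\lambda=4p^2$ and $w=2-e^{-\lambda v}\in[1,2]$. By Young's inequality and \eqref{cond},
\begin{align*}
\p_tw+\Delta w+pU\cdot\nabla w
&=\lambda e^{-\lambda v}\big(-|U|^2-\lambda|\nabla v|^2+pU\cdot\nabla v\big)\\
&\le-2p^2e^{-\lambda K}|U|^2\le-p(p-1)|U|^2 .
\end{align*}
The equation for $\rho$ gives
\begin{align*}
\frac d{dt}\int w\rho^p={}&\int\rho^p\big(\p_tw+\Delta w+pU\cdot\nabla w\big)\\
&+p(p-1)\int w\big(\rho^{p-1}U\cdot\nabla\rho-\rho^{p-2}|\nabla\rho|^2\big).
\end{align*}
This computation is justified by a cut-off in $x$, since $\rho$ is positive and $w$, $\nabla w$, $U$ are bounded. Using $2\rho^{p-1}U\cdot\nabla\rho\le\rho^{p-2}|\nabla\rho|^2+\rho^p|U|^2$ and $1\le w\le2$, we obtain
\[
\frac d{dt}\int w\rho^p\le-\frac{2(p-1)}p\int|\nabla\rho^{p/2}|^2 .
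\]
The inequalities of Sobolev and H\"older give
\[
\Big(\int\rho^p\Big)^{1+\frac2{d(p-1)}}\le CM^{\frac{2p}{d(p-1)}}\int|\nabla\rho^{p/2}|^2 .
\]
Thus $y=\int w\rho^p$ satisfies $y'\le-c\,y^{1+\frac2{d(p-1)}}$, whence $y\le C(t-t_0)^{-d(p-1)/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:high}]
{\it Step 1 (Convergence to zero).} By Lemma \ref{lem:lin}, $\rho$ is bounded in $L^1\cap L^\infty$ uniformly in time. From \eqref{gradS} and \eqref{hk} we get
\[
\|\nabla S(t)\|_2\le\tau\|\nabla e^{t\Delta}S^0\|_2+C\int_0^\infty\min\big\{s^{-\frac12}\|\rho(t-\tau s)\|_2,\ Ms^{-\frac12-\frac d4}\big\}\,ds .
\]
The right-hand side is bounded because $d>2$. Hence $K(1)<\infty$, and \eqref{cond} holds for $p$ close to $1$. Lemma \ref{lem:nash} and interpolation give $\|\rho(t)\|_2\to0$. By dominated convergence in the inequality above, $\|\nabla S(t)\|_2\to0$.

{\it Step 2 (The rate).} We now know that $K(t_0)\to0$, so \eqref{cond} holds for $p=2d$ and $t_0$ large. This gives \eqref{heat} for $p=2d$. We split the integral in \eqref{gradS} at $s=t/2$, and use the $L^{2d}$ bound for $s<t/2$ and the mass for $s>t/2$. For $t\ge1$ this yields
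\[
\|\nabla S(t)\|_\infty\le\frac{C\tau\|S^0\|_\infty}{\sqrt t}+Ct^{-\frac d2+\frac14}\int_0^{t/2}s^{-\frac34}ds+CM\int_{t/2}^\infty s^{-\frac{d+1}2}ds\le\frac C{\sqrt t}.
\]
Lemma \ref{lem:lin} on $[t/2,t]$ gives $\|\rho(t)\|_\infty\le Ct^{-d/2}$, and we conclude by interpolation.
\end{proof}

\begin{rem}\label{rem:tau}
For $d=2$, $\tau=1$ and $\alpha=0$, the same splitting gives \eqref{heat} when $M$ is small. Indeed, let $H=\sup_{t\le T}t\|\rho(t)\|_\infty$. For $s<t/2$ the integrand of \eqref{gradS} is at most $C\min\{s^{-1/2}H/t,\ Ms^{-3/2}\}$. Hence $\sqrt t\,\|\nabla S(t)\|_\infty\le C(\|S^0\|_\infty+M+\sqrt{MH})$ for $t\le T$. Lemma \ref{lem:lin} then gives $H\le CM(1+\|S^0\|_\infty^2+M^2)+CM^2H$, which bounds $H$ independently of $T$ if $CM^2<1$.
\end{rem}

\section{Conclusion and open questions}\label{sec:concl}

We have determined exactly which solutions of the parabolic-elliptic FLKS system without chemical decay spread at the heat rate. In the plane they are those with $M<8\pi/\phi(0)$, as proposed in \cite{PVW}. In dimension $d\ge3$ all solutions do, and this remains true for the fully parabolic system. At the critical mass, under \eqref{order}, flux limitation still forces the cells to disperse, but at a slower rate.

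The planar case $M>M^*$ is not fully understood. For nonradial data we have obtained only the averaged lower bound of Theorem \ref{th:main}(3). It excludes the heat rate, but not a slow decay to zero. We have not proved convergence to a steady state, which is also asked for in \cite{PVW}.

Two further questions remain. The first is the form of the factor $t^{o(1)}$ at the critical mass. The second is the sharp threshold for $d=2$, $\tau=1$ and $\alpha=0$. There $-\Delta S$ differs from $\rho$, so that \eqref{key} is not available, and Remark \ref{rem:tau} covers only small masses.

\appendix
\section{Technical lemmas}

We use the heat kernel bounds
\begin{equation}\label{hk}
\|\nabla^je^{t\Delta}f\|_p\le Ct^{-\frac j2-\frac d2(\frac1q-\frac1p)}\|f\|_q,\qquad j\in\{0,1\},\quad1\le q\le p\le\infty .
\end{equation}
By a solution of \eqref{ksf} we mean a function $\rho\in C([0,\infty);L^1)$, bounded on $[0,T]\times\R^d$ for every $T$, such that
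\begin{align}
\rho(t)&=e^{t\Delta}\rho^0-\int_0^t\dv e^{(t-s)\Delta}(\rho U)(s)\,ds,\notag\\
\nabla S(t)&=\tau e^{-\alpha t}\nabla e^{t\Delta}S^0+\int_0^\infty e^{-\alpha s}\nabla e^{s\Delta}\rho(t-\tau s)\,ds .\label{gradS}
\end{align}
Here $\rho$ is extended by zero to negative times. For $d=2$ and $\alpha=\tau=0$, formula \eqref{gradS} reads $\nabla S=-\frac x{2\pi|x|^2}*\rho$.

The map $b\mapsto\phi(|b|)b$ is bounded and locally Lipschitz. Local existence and uniqueness thus follow from the contraction principle, and Lemma \ref{lem:lin} below makes the solution global. By linear parabolic theory the mass is conserved, and for $t>0$ the function $\rho$ is positive and $\nabla\rho$, $U$ are continuous. Moreover, $\rho$ is uniformly H\"older continuous away from $t=0$. It therefore tends to zero as $|x|\to\infty$, locally uniformly in $t>0$.

\begin{lemma}\label{lem:lin}
If $|U|\le B$ on $[t-s,t]\times\R^d$, where $0<s\le t$, then
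\[
\|\rho(t)\|_\infty\le C_dM\big(s^{-d/2}+B^d\big).
\]
In particular $\sup_{t\ge0}\|\rho(t)\|_\infty<\infty$.
\end{lemma}

\begin{proof}
Let $0<s_0\le s$, $t_0=t-s_0$ and $H=\sup_{0<\sigma\le s_0}\sigma^{d/2}\|\rho(t_0+\sigma)\|_\infty$. Duhamel's formula between $t_0+\sigma/2$ and $t_0+\sigma$, with \eqref{hk}, gives $H\le CM+CB\sqrt{s_0}\,H$. We take $s_0=\min\{s,(2CB)^{-2}\}$. The last assertion follows with $B=A_\infty$.
\end{proof}

\begin{lemma}
For $f\in L^1\cap L^\infty(\R^2)$,
\begin{equation}\label{field}
\Big\|\frac x{2\pi|x|^2}*f\Big\|_\infty^2\le\|f\|_1\|f\|_\infty .
\end{equation}
\end{lemma}

\begin{proof}
Cutting the kernel at $|x|=R$ bounds the convolution by $R\|f\|_\infty+\|f\|_1/(2\pi R)$. It remains to optimize in $R$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bar}
C.~B\"ar.
Lower eigenvalue estimates for Dirac operators.
{\em Math. Ann.}, 293:39--46, 1992.

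\bibitem{BM}
J.~Bedrossian and N.~Masmoudi.
Existence, uniqueness and Lipschitz dependence for Patlak-Keller-Segel and Navier-Stokes in $\R^2$ with measure-valued initial data.
{\em Arch. Ration. Mech. Anal.}, 214:717--801, 2014.

\bibitem{BCC}
A.~Blanchet, E.~A. Carlen, and J.~A. Carrillo.
Functional inequalities, thick tails and asymptotics for the critical mass Patlak-Keller-Segel model.
{\em J. Funct. Anal.}, 262:2142--2230, 2012.

\bibitem{BCM}
A.~Blanchet, J.~A. Carrillo, and N.~Masmoudi.
Infinite time aggregation for the critical Patlak-Keller-Segel model in $\R^2$.
{\em Comm. Pure Appl. Math.}, 61:1449--1481, 2008.

\bibitem{BDP}
A.~Blanchet, J.~Dolbeault, and B.~Perthame.
Two-dimensional Keller-Segel model: optimal critical mass and qualitative properties of the solutions.
{\em Electron. J. Differential Equations}, No.~44, 2006.

\bibitem{Chertock}
A.~Chertock, A.~Kurganov, X.~Wang, and Y.~Wu.
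On a chemotaxis model with saturated chemotactic flux.
{\em Kinet. Relat. Models}, 5:51--95, 2012.

\bibitem{DD}
M.~Del Pino and J.~Dolbeault.
Best constants for Gagliardo-Nirenberg inequalities and applications to nonlinear diffusions.
{\em J. Math. Pures Appl.}, 81:847--875, 2002.

\bibitem{DNR}
J.~I. D\'iaz, T.~Nagai, and J.-M. Rakotoson.
Symmetrization techniques on unbounded domains: application to a chemotaxis system on $\R^N$.
{\em J. Differential Equations}, 145:156--183, 1998.

\bibitem{DWZ}
L.~Du, Y.~Wang, and Y.~Zhang.
On the optimal mass threshold for the two-dimensional Keller-Segel system coupled to the Navier-Stokes equations.
arXiv:2611.09160, 2026.

\bibitem{KS}
E.~F. Keller and L.~A. Segel.
Initiation of slime mold aggregation viewed as an instability.
{\em J. Theor. Biol.}, 26:399--415, 1970.

\bibitem{Nagai}
T.~Nagai.
Blowup of nonradial solutions to parabolic-elliptic systems modeling chemotaxis in two-dimensional domains.
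{\em J. Inequal. Appl.}, 6:37--55, 2001.

\bibitem{Nash}
J.~Nash.
Continuity of solutions of parabolic and elliptic equations.
{\em Amer. J. Math.}, 80:931--954, 1958.

\bibitem{PVW}
B.~Perthame, N.~Vauchelet, and Z.~Wang.
The flux limited Keller-Segel system; properties and derivation from kinetic equations.
{\em Rev. Mat. Iberoam.}, 36:357--386, 2020.
Numbering as in arXiv:1801.07062.

\bibitem{SCB}
J.~Saragosti, V.~Calvez, N.~Bournaveas, A.~Buguin, P.~Silberzan, and B.~Perthame.
Mathematical description of bacterial traveling pulses.
{\em PLoS Comput. Biol.}, 6:e1000890, 2010.

\bibitem{Seo}
J.~Seo.
Sharp Dirac-Sobolev inequalities in low dimensions.
arXiv:2611.37607, 2026.

\bibitem{WX}
Z.-A. Wang and X.~Xu.
Radial spiky steady states of a flux-limited Keller-Segel model: existence, asymptotics, and stability.
{\em Stud. Appl. Math.}, 148, 2022. doi:10.1111/sapm.12474.

\bibitem{Wei}
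D.~Wei.
Global well-posedness and blow-up for the 2-D Patlak-Keller-Segel equation.
{\em J. Funct. Anal.}, 274:388--401, 2018.

\bibitem{Winkler}
M.~Winkler.
A critical blow-up exponent for flux limitation in a Keller-Segel system.
{\em Indiana Univ. Math. J.}, 71, 2022. arXiv:2010.01553.

\end{thebibliography}
\end{document}
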